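# WILD $p$-CYCLIC ACTIONS ON K3-SURFACES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

In this paper we give a short proof of the classification, due to Dolgachev and Keum [DK1], of automorphisms $g$ of order $p$ of a K3-surface $X$ over an algebraically closed field $k$ of characteristic $p>0$. We write $X^g$ for the reduced fixed locus, $\pi:X\to Y=X/(g)$ for the quotient map, and $\tilde Y$ for the minimal resolution of $Y$. The main theorem is the following.

**Theorem 1.** *(a) If $X^g$ is finite, it has at most two points, and:*

- *if $X^g=\emptyset$, then $p=2$ and $X$ is the K3-cover of $Y$, a non-classical Enriques surface of $\mu_2$-type;*
- *if $|X^g|=1$, then $\tilde Y$ is rational or a K3-surface;*
- *if $|X^g|=2$, then $\tilde Y$ is a K3-surface.*

*Whenever $\tilde Y$ is a K3-surface, $p\le5$.*

*(b) If $X^g$ is infinite, it is a connected curve and $\tilde Y$ is rational.*

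Case (b) splits according to the Kodaira dimension $\kappa(X,F)$ of the curve $F=X^g$.

**Theorem 2.** *If $\kappa(X,F)=0$, then $F$ is an A-D-E configuration of smooth rational curves. If $X'$ is obtained by contracting $F$, then $X'/(g)$ is a rational surface whose only singular point is a Gorenstein elliptic singularity.*

**Theorem 3.** *If $\kappa(X,F)=1$, then $p\le11$, and:*

1. *$F$ is the support of a fibre $D$ of an elliptic or quasi-elliptic fibration $\phi:X\to\mathbb P^1$, the latter only for $p\le3$.*
2. *The action of $g$ on $\mathbb P^1$ has order $p$, except possibly when $p=2$ and $\phi$ is elliptic.*
3. *The type of $D$ is $II$ for $p=11$; $III$ or $II^*$ for $p=7$; and $IV$ or $III^*$ for $p=5$.*
4. *If $\phi$ is quasi-elliptic, the type of $D$ is $IV$ or $II^*$ for $p=3$, and $II$, $II^*$ or $I^*_{2n}$ with $0\le n\le8$ for $p=2$.*

**Theorem 4.** *If $\kappa(X,F)=2$, there is an effective nef divisor $D$ with support $F$ and $D^2>0$. Take a minimal one, and put $N=\frac12D^2+1$ and $d=h^0(X,\mathcal O_X(D-F))$. Then*
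$$p(N-d-1)\le 2N-2 .$$
*If $F$ is irreducible and $p\ne2$, then $F$ is a singular rational curve, and either $p=3$ and $2\le N\le4$, or $p\ge5$ and $N=2$.*

These statements contain Theorems 1–4 of [DK1] and its connectedness theorem. We cite [DK1] by the numbering of its arXiv version. Two alternatives allowed there do not occur: a rational singular point in Theorem 2 (compare [DK2], Proposition 2.4), and type $III$ in Theorem 3(4).

The original proof of Theorem 1 compares Grothendieck's two spectral sequences for equivariant cohomology. Part (a) then uses Peskin's rationality criterion [Pe], a separate argument to exclude Enriques quotients, and Artin's classification of coverings of rational double points [Ar2]. Part (b) uses a filtration of $\pi_*\mathcal O_X$, duality for $\pi$, and an equality of Euler characteristics of group cohomology sheaves. Later papers such as [DK2], [IL] and [Nu] quote the theorem, and [Ma] studies the K3 quotients further. We know of no other proof.

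We use none of these tools. Two short exact sequences show that $X^g$ has at most $1+p_g(\tilde Y)$ connected components, and three blow-ups of a fixed point give the bound $p\le5$. Both parts of Theorem 1 then follow by asking whether one 2-form has a pole. The deepest input is Castelnuovo's rationality criterion.

Several ingredients are known. Proposition 1.1 is a coherent relative of the exact sequences of Smith theory, for which see [Se], §7, and [IZ], §6, in characteristic $p$. The vanishing of $H^1$ in it, and its application to a normalized resolution, occur in [DK1], 3.4 and 3.7. Lemma 1.2 is the standard formula for the different, used to compute discrepancies in [To], §3, and [BP], Appendix A. We lift fixed points by the argument of Kollár and Szabó [KS]. Weierstrass equations in $t^p-t$ appear in [DK1], 5.8, and [DK3]. The degree estimate that begins Section 6 is Oguiso's [Og], as adapted in [DK1].

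Section 1 contains three general facts about wild actions. Theorem 1 is proved in Section 2. Section 3 describes the fixed curve, and Sections 4–6 prove Theorems 2–4.

## 1. Three facts on wild cyclic actions

In this section $W$ is a normal projective surface over $k$, $g$ is an automorphism of $W$ of order $p$, and $\pi:W\to Z=W/(g)$ is the quotient map. It is étale outside $W^g$.

**Proposition 1.1.** *Assume that $H^1(W,\mathcal O_W)=0$ and $W^g\neq\emptyset$. Then $H^1(Z,\mathcal O_Z)=0$, and $W^g$ has at most $1+h^2(Z,\mathcal O_Z)$ connected components.*

*Proof.* Put $\mathcal A=\pi_*\mathcal O_W$, $\mathcal M=(g-1)\mathcal A$ and $\mathcal J=\mathcal M\cap\mathcal O_Z$. There are exact sequences of coherent $\mathcal O_Z$-modules
$$0\to\mathcal O_Z\to\mathcal A\xrightarrow{\,g-1\,}\mathcal M\to0,\tag{1.1}$$
$$0\to\mathcal M\to\mathcal M+\mathcal O_Z\to\mathcal O_Z/\mathcal J\to0.\tag{1.2}$$

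Local sections of $\mathcal M$ vanish at the fixed points. Since $H^0(\mathcal A)=k$, this gives $H^0(\mathcal M)=0$. Since $H^1(\mathcal A)=0$, sequence (1.1) gives $H^1(\mathcal O_Z)=0$ and $h^1(\mathcal M)\le h^2(\mathcal O_Z)$. As $\mathcal M+\mathcal O_Z\subset\mathcal A$, sequence (1.2) then gives
$$h^0(\mathcal O_Z/\mathcal J)\le1+h^2(\mathcal O_Z).$$

It remains to show that the zero set of $\mathcal J$ is $\pi(W^g)$, which is homeomorphic to $W^g$. We have seen that $\mathcal J$ vanishes there. Near a free orbit, choose a function $a$ with value $1$ at one point of the orbit and $0$ at the others. Then $(g-1)^{p-1}a=\sum_{j=0}^{p-1}g^ja$ is a section of $\mathcal J$ with value $1$ on the orbit. ∎

**Lemma 1.2.** *Let $C\subset W^g$ be an irreducible curve. There are integers $e\in\{1,p\}$ and $i\ge1$ such that every nonzero rational 2-form $\theta$ on $Z$ satisfies*
$$\operatorname{ord}_C\pi^*\theta=e\operatorname{ord}_{\pi(C)}\theta+(p-1)i .$$
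*In particular, $\operatorname{ord}_C\pi^*\theta\ge p-1$ if $\theta$ has no pole along $\pi(C)$.*

*Proof.* The local rings $A_0\subset A$ at the generic points of $\pi(C)$ and $C$ form a finite extension of discrete valuation rings of prime degree $p$. So the ramification index $e$ is $p$ or $1$. Accordingly $A=A_0[u]$, where $u$ is a uniformizer or lifts a generator of the residue extension.

Let $f$ be the minimal polynomial of $u$. Then $\Omega_{A/A_0}\cong A/(f'(u))$, so the Jacobian determinant of $\pi$ has the same order along $C$ as
$$f'(u)=\prod_{j=1}^{p-1}(u-g^ju).$$
The $j$-th factor generates the smallest ideal modulo which $g^j$ acts trivially. This ideal is independent of $j$, and it is proper because $C\subset W^g$. Let $i$ be its order. ∎

**Lemma 1.3.** *Let $x\in W^g$ be a smooth point, and let $\omega$ be a 2-form that is regular and nonzero at $x$. After three equivariant blow-ups there is an irreducible curve $E$ over $x$ which is fixed pointwise and has $\operatorname{ord}_E\omega=4$.*

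*Proof.* Blow up $x$ to get $E_1$. Every automorphism of $\mathbb P^1$ has a fixed point, so we can blow up a fixed point of $E_1$ to get $E_2$. Finally blow up the point where $E_2$ meets the proper transform of $E_1$ to get $E$. The orders of $\omega$ along $E_1$, $E_2$, $E$ are $1$, $1+1=2$ and $1+2+1=4$.

The proper transforms of $E_1$ and $E_2$ are invariant and meet $E$ in two distinct points. Thus $g$ acts on $E$ by $z\mapsto\lambda z$ with $\lambda^p=1$, and so $\lambda=1$. ∎

## 2. The quotient surface and isolated fixed points

Let $\omega$ be a nowhere vanishing 2-form on the K3-surface $X$. It is invariant because $k^*$ has no element of order $p$. Since $k(X)/k(Y)$ is Galois,
$$\omega=\pi^*\eta$$
for a rational 2-form $\eta$, which we regard as a form on every birational model of $Y$.

*For $n\ge1$, every section $\theta$ of $\omega_{\tilde Y}^{\otimes n}$ is a constant multiple of $\eta^{\otimes n}$.* Indeed, $\theta$ is regular on the smooth locus of $Y$. So $\pi^*\theta$ is regular outside a finite subset of $X$, and is therefore a constant multiple of $\omega^{\otimes n}$.

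**Theorem 2.1.** *Assume that $X^g\ne\emptyset$.*

*(i) If $\eta$ has a pole on $\tilde Y$, then $\tilde Y$ is rational and $X^g$ is connected.*

*(ii) If $\eta$ is regular on $\tilde Y$, then $\tilde Y$ is a K3-surface, $X^g$ consists of at most two points, and $p\le5$.*

*Proof.* Let $W$ be the normalization of $\tilde Y$ in $k(X)$. Then $W/(g)=\tilde Y$, and there is an equivariant birational morphism $W\to X$. The group $H^1(W,\mathcal O_W)$ embeds in the corresponding group of a resolution of $W$, which is $H^1(X,\mathcal O_X)=0$.

The map $W^g\to X^g$ is onto. To see this, take $x\in X^g$ and the curve $E$ of Lemma 1.3. The equivariant rational map from the blown-up surface to $W$ is defined at a general point of $E$, and sends it to a fixed point over $x$.

Proposition 1.1, applied to $W$, now gives
$$H^1(\tilde Y,\mathcal O_{\tilde Y})=0,\qquad \#\pi_0(X^g)\le1+p_g(\tilde Y).\tag{2.1}$$

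In case (i), all plurigenera of $\tilde Y$ vanish. So $X^g$ is connected by (2.1). Castelnuovo's criterion says that a smooth projective surface with $h^1(\mathcal O)=h^0(2K)=0$ is rational, in any characteristic ([Ba], Chapter 13). Hence $\tilde Y$ is rational.

In case (ii), $p_g(\tilde Y)=1$, and $\eta$ has no pole along any curve of any normal birational model of $\tilde Y$. By Lemma 1.2, $\omega$ vanishes to order at least $p-1$ along every pointwise fixed curve on $X$ or on an equivariant blow-up of $X$. Thus $X$ has no such curve, and $|X^g|\le2$ by (2.1). The curve $E$ of Lemma 1.3 gives $p-1\le4$.

Finally, $\pi$ is étale outside a finite set, so the effective divisor $K=\operatorname{div}(\eta)$ on $\tilde Y$ is exceptional over $Y$. Every exceptional curve $R$ of a minimal resolution has $K\cdot R\ge0$, so $K^2\ge0$. The exceptional curves have negative definite intersection matrix, so $K=0$. By (2.1), $\tilde Y$ is a K3-surface. ∎

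*Proof of Theorem 1.* If $X^g\ne\emptyset$, all assertions are contained in Theorem 2.1.

If $X^g=\emptyset$, then $\pi$ is étale, $Y$ is smooth, and $\eta$ trivializes $\omega_Y$. From $2=\chi(\mathcal O_X)=p\,\chi(\mathcal O_Y)$ we get $p=2$ and $\chi(\mathcal O_Y)=1$. So $Y$ is a non-classical Enriques surface. By Artin–Schreier theory, $\pi$ defines a nonzero Frobenius-invariant class in $H^1(Y,\mathcal O_Y)\cong k$. This means that $Y$ is of $\mu_2$-type and $\pi$ is its K3-cover. ∎

The version with rational double points ([DK1], Theorem 2.4) follows as well. A free action lifts to a free action on the minimal resolution, so we need only consider actions with fixed points.

**Corollary 2.2.** *Let $X'$ be a projective surface with at most rational double points whose minimal resolution $X$ is a K3-surface. Let $g$ act on $X'$ with order $p$ and with finite nonempty fixed locus, and put $Y'=X'/(g)$. Then one of the following holds.*

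*(i) There is one fixed point, its image is a Gorenstein elliptic singularity, and $Y'$ is rational.*

*(ii) There are at most two fixed points, their images are rational double points, the minimal resolution of $Y'$ is a K3-surface, and $p\le5$.*

*Proof.* The action lifts to $X$. An automorphism of an A-D-E graph preserves a vertex or an edge, so $X^g\to X'^g$ is onto. Since $X'\to Y'$ is étale outside a finite set, $\eta$ generates $\omega_{Y'}$. Thus $Y'$ is Gorenstein and $h^2(\mathcal O_{Y'})=1$.

The minimal resolution $\sigma:S\to Y'$ has $H^1(\mathcal O_S)=0$ by (2.1). This gives the exact sequence
$$0\to H^0(R^1\sigma_*\mathcal O_S)\to H^2(\mathcal O_{Y'})\to H^2(\mathcal O_S)\to0.\tag{2.2}$$

In case (i) of Theorem 2.1, $X'^g$ is one point and $R^1\sigma_*\mathcal O_S$ has length $1$. Elsewhere $Y'$ is étale locally isomorphic to $X'$, so the image of this point is elliptic.

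In case (ii), $R^1\sigma_*\mathcal O_S=0$. So $Y'$ has only rational double points and $K_S=0$. The images of the fixed points are singular by purity of the branch locus. ∎

## 3. Non-isolated fixed points

In the remaining sections $F=X^g$ is infinite, hence a connected curve.

**Proposition 3.1.** *We have $K_Y\sim-(p-1)B$ for an effective Weil divisor $B$ with support $\pi(F)$. Moreover $H^1(Y,\mathcal O_Y)=0$, and the singularities of $Y$ are rational.*

*Proof.* Apply Lemma 1.2 to $\eta$. Since $e$ is prime to $p-1$, the order of $\eta$ along each component of $\pi(F)$ is a negative multiple of $p-1$. Along all other curves it is zero. Hence $H^2(\mathcal O_Y)=0$ by duality, and (2.2), written for $\tilde Y\to Y$, shows that the singularities are rational. Proposition 1.1 gives $H^1(\mathcal O_Y)=0$. ∎

We use the following standard fact ([Re], 3.8). A nonzero effective nef divisor of square zero on a K3-surface is a sum of fibres of an elliptic or quasi-elliptic fibration over $\mathbb P^1$. Such a fibration has no multiple fibres, and it can be quasi-elliptic only if $p\le3$.

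**Lemma 3.2.** *One of the following holds.*

*(0) $\kappa(X,F)=0$, and $F$ is an A-D-E configuration of smooth rational curves.*

*(1) $\kappa(X,F)=1$, and $F$ is the support of a fibre of an elliptic or quasi-elliptic fibration.*

*(2) $\kappa(X,F)=2$, and $F$ is the support of an effective nef divisor of positive square.*

*Proof.* If the intersection matrix of $F$ is negative definite, its components are $(-2)$-curves and (0) holds.

Otherwise choose a minimal nonzero effective divisor $P$ supported in $F$ with $P^2\ge0$. It is nef: an irreducible curve $R$ with $P\cdot R<0$ would be a $(-2)$-curve in $P$ with $(P-R)^2\ge P^2$.

If a component $R$ of $F$ meets $P$ without belonging to it, then $2P+R$ is again nef. Since $F$ is connected, repeating this step gives an effective nef divisor with support $F$. Its square is zero or positive, and (1) or (2) holds accordingly. ∎

## 4. $\kappa(X,F)=0$

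By Lemma 3.2, $F$ is an A-D-E configuration. It therefore contracts to a rational double point of a projective surface $X'$ [Ar1]. The action descends to $X'$ with this point as its only fixed point, so $X'/(g)$ is smooth away from its image. The quotient is rational by Theorem 1(b), so we are in case (i) of Corollary 2.2. This proves Theorem 2. ∎

## 5. $\kappa(X,F)=1$

Part (1) of Theorem 3 is contained in Lemma 3.2. Choose a coordinate $t$ on $\mathbb P^1$ with $D=\phi^*(\infty)$.

**Lemma 5.1.** *If $g$ acts trivially on $\mathbb P^1$, then $\phi$ is elliptic and $p=2$.*

*Proof.* The action on a general fibre is free, so this fibre has no cusp. Thus $\phi$ is elliptic, and so is the induced fibration on $\tilde Y$. Let $V$ be its relatively minimal model.

The divisor of $\eta$ on $V$ is supported on the fibre $V_\infty$ and has degree zero on each component of it. So it equals $-cV_\infty$ with $c\in\mathbb Q$. Since $V$ is rational with $K_V^2=0$, it contains a $(-1)$-curve $L$. Then $c\,(L\cdot V_\infty)=1$, so $c\le1$.

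Hence $\eta/t$ is regular near $V_\infty$, and therefore has no pole along any component of $\pi(F)$. Let $C$ be a component of $D$ of multiplicity one. Lemma 1.2 gives $1=\operatorname{ord}_C(\omega/t)\ge p-1$. ∎

This proves (2). In the cases that remain we may rescale $t$ so that $g(t)=t+1$.

*Proof of (3) and of the bound $p\le11$.* Let $p\ge5$. The Jacobian fibration of $\phi$ is an elliptic K3-surface with the same types of fibres ([CD], 5.3.1 and 5.7.2). So it has a minimal Weierstrass equation over $k[t]$,
$$y^2=x^3+a(t)x+b(t),\qquad \deg a\le8,\quad\deg b\le12,$$
in which $\deg a>4$ or $\deg b>6$. The orders of the coefficients at infinity are $\alpha=8-\deg a$ and $\beta=12-\deg b$ (see [SS] for these facts and for Tate's table).

The automorphism $g$ acts on the Jacobian, and a minimal equation is unique up to scaling. Thus $a(t+1)=\lambda^4a(t)$ and $b(t+1)=\lambda^6b(t)$ for some $\lambda\in k^*$. Comparing leading coefficients shows that $a$ and $b$ are invariant, so they lie in $k[t^p-t]$. They are not both constant, hence $p\le11$. Tate's table gives all the possibilities:

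| $p$ | degrees | $(\alpha,\beta)$ | type of $D$ |
|---|---|---|---|
| 11 | $a$ constant, $\deg b=11$ | $(\ge8,\ 1)$ | $II$ |
| 7 | $\deg a=7$, $\deg b\le7$ | $(1,\ \ge5)$ | $III$ |
| 7 | $a$ constant, $\deg b=7$ | $(\ge8,\ 5)$ | $II^*$ |
| 5 | $\deg a\le5$, $\deg b=10$ | $(\ge3,\ 2)$ | $IV$ |
| 5 | $\deg a=5$, $\deg b\le5$ | $(3,\ \ge7)$ | $III^*$ |

This proves (3). ∎

*Proof of (4).* Let the fibre over $v$ have $r_v+1$ components. For a quasi-elliptic fibration, the Euler number formula reads $24=4+\sum_vr_v$ ([CD], 5.1.6). The possible fibres are as follows ([CD], Chapter 5, §2):

- for $p=3$, types $II,IV,IV^*,II^*$, with $r_v=0,2,6,8$;
- for $p=2$, types $II,III,III^*,II^*,I_{2n}^*$, with $r_v=0,1,7,8,2n+4$.

The fibres other than $D$ fall into orbits of length $p$. So $r_\infty\equiv20\pmod p$ and $r_\infty\le20$, which leaves the types listed in (4). ∎

## 6. $\kappa(X,F)=2$

Let $D$ be as in Theorem 4; it exists by Lemma 3.2. For a $g$-invariant divisor $A$, write $L(A)=H^0(X,\mathcal O_X(A))\subset k(X)$. Since $k^*$ has no $p$-torsion, $g$ acts trivially on the fibre of $\mathcal O_X(A)$ at any fixed point. Hence
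$$(g-1)L(A)\subset L(A-F).\tag{6.1}$$

*Proof of the inequality.* Put $\rho=N-d$, $U=L(D)^g$ and $r=\dim U-1$. Riemann–Roch gives $\dim L(D)\ge N+1$, so $r\ge\rho$ by (6.1). Suppose that the inequality fails:
$$D^2=2(\rho+d-1)<p(\rho-1).\tag{6.2}$$
As $D^2>0$ and $d\ge1$, we have $\rho\ge2$ and $p\ge3$.

The rational map $X\dashrightarrow\mathbb P^r$ defined by $U$ factors through $Y$. If its image were a surface, this surface would have degree at least $r-1$. Since $D$ is nef, we would get $D^2\ge p(r-1)$, contrary to (6.2).

So the image is a curve, of degree at least $r$. Since $X$ dominates no curve of positive genus, the algebraic closure of its function field in $k(X)$ is of the form $k(t)$. Let $C$ be a general member of the pencil defined by $t$.

The polar divisor of a general element of $U$ is contained in $D$. It is a sum of $m$ members of the pencil, where $m\ge r$, and $m\ge pr$ if $g(t)\ne t$. We have $D^2\ge m\,D\cdot C$, and $D\cdot C>0$ by the Hodge index theorem. Thus (6.2) gives
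$$g(t)=t,\qquad 0<D\cdot C<p.$$

Blow up the base points of the pencil; this is equivariant. Let $s$ be the sum of their multiplicities, so that $C^2$ is the sum of their squares. Then $s$ is the degree of the canonical class on a general fibre, and Lemma 1.2 gives
$$s=p(2\gamma-2)+(p-1)n.\tag{6.3}$$
Here $\gamma\ge0$ is the arithmetic genus of a general fibre of the quotient. The integer $n$ is non-negative, and it is positive if some horizontal curve is fixed pointwise.

Suppose $C^2>0$, so that $0<s\le C^2$. If $\gamma\ge1$, then $s\ge p-1$. If $\gamma=0$, then $p-1$ divides $s+2$. In both cases $p\le s+3\le4C^2$, so
$$D^2\ge r^2C^2\ge4(r-1)C^2\ge p(r-1),$$
contrary to (6.2).

Hence $C^2=s=0$, and $t$ defines a genus one fibration on $X$. Since $D\cdot C>0$, we have $n>0$, and (6.3) forces $\gamma=0$ and $p=3$. Now (6.2) says that $\rho\ge2d+2\ge4$. Two cases remain.

*Case 1: $D\cdot C=2$.* Write $D=E+C_1+\dots+C_\rho$, with $E$ effective and the $C_j$ fibres. Let $S$ be a horizontal component of $E$, of multiplicity $\mu\in\{1,2\}$. Then
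$$\rho-4\ge2d-2=D\cdot E\ge\mu\,D\cdot S\ge\mu(\rho-2\mu).$$
This forces $\mu=2$, $\rho=4$ and $D\cdot E=D\cdot S=0$. The effective divisor $E-2S$ is then orthogonal to $C$, $S$ and $D$, hence to itself. So it is zero by the Hodge index theorem. But then $D-S=S+C_1+\dots+C_4$ is nef, has square $6$ and has support $F$. This contradicts the minimality of $D$.

*Case 2: $D\cdot C=1$.* The horizontal part of $D$ is a section $S$. A function on the generic fibre with at most one simple pole is constant, so $L(D)\subset k(t)$. Thus $U=L(D)$ and $m\ge r\ge N\ge5$. The $m$ fibres contained in $D$ are distinct, since removing a repeated one would leave a nef divisor of positive square with support $F$.

Put $A=2S+4C$. Then $\dim L(A)\ge6$ by Riemann–Roch, while $L(A-S)=L(4C)$ has dimension $5$. So some $x\in L(A)$ has a double pole along $S$, and $[k(X):k(t,x)]=2$. By (6.1), $(g-1)x$ is a section of $\mathcal O_{\mathbb P^1}(4)$ vanishing at five distinct points, hence is zero. Thus $g$ fixes $k(t,x)$ elementwise, which is impossible for an automorphism of order $3$. ∎

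*End of the proof of Theorem 4.* Let $F$ be irreducible and $p\ge3$. Then $D=F$, $d=1$ and $N\ge2$. The inequality becomes $p(N-2)\le2N-2$, which gives the stated values of $(p,N)$.

For rationality we shorten the argument of [DK1], 6.2. Let $\Gamma=\pi(F)$. By Proposition 3.1, $H^1(\mathcal O_Y)=0$ and $K_Y\sim-c\,\Gamma$ with $c\ge2$. Hence
$$h^1(\mathcal O_\Gamma)\le h^2(\mathcal O_Y(-\Gamma))=h^0(\mathcal O_Y(K_Y+\Gamma))=0,$$
so $\Gamma\cong\mathbb P^1$. The finite map $F\to\Gamma$ is bijective, hence birational or purely inseparable, so $F$ is rational. It is singular because its arithmetic genus is $N\ge2$. ∎

**Remark 6.1.** The argument sketched in [DK1], 6.1, takes the image of the map defined by $U$ to be a surface. The case of a curve cannot be omitted. For $p=3$, consider
$$y^2=x^3-(t^4-1)^2x+t,\qquad g(x,y,t)=(x+t^4-1,\,y,\,t).$$
Here $F$ consists of the zero section $S$ and four cuspidal fibres. We have $D=F$, the image is a curve, and Theorem 4 holds with equality.

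The wording of [DK1], 6.1, minimizes $D$ among divisors whose linear system has no fixed part. In this example that gives $D=F+S$, $N=5$ and $d=1$, and the inequality fails. So $D$ must be chosen as in Theorem 4 of [DK1], as we have done.
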